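\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ek}{\mathbb{E}_k}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\xs}{x^\star}
\newcommand{\Fs}{F^\star}
\newcommand{\Xs}{X^\star}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On Step Sizes for Biased Stochastic Gradient Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the biased gradient estimators SAG, B-SAGA, SARAH and SARGE can be combined with a proximal step while keeping a step size of order $1/L$, independent of the number $n$ of convex components. On strongly convex composite problems they then need $\cO((n+\kappa)\log(1/\epsilon))$ gradient evaluations. This improves the bounds of Driggs, Liang and Sch\"onlieb, which are $\cO(n\kappa\log(1/\epsilon))$ for SAG and B-SAGA and $\cO((n+\sqrt n\kappa)\log(1/\epsilon))$ for SARAH and SARGE. For proximal SAG we prove convergence for every step size up to and including $1/L$, with an $\cO(1/T)$ rate for the last iterate, and we show that the constant $1$ is optimal. For every bias parameter between SAGA and SAG, our step size condition is optimal up to a factor $2/\sqrt3$ once $n\ge4$. These conditions are new even without a regulariser.
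\end{abstract}

\section{Introduction}

We study the composite problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^p}\Big\{F(x)=f(x)+g(x)\Big\},\qquad f=\frac1n\sum_{i=1}^n f_i,
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item $n\ge2$, and each $f_i$ is convex with an $L$-Lipschitz gradient;
\item $g$ is proper, closed and convex, and $F$ has a non-empty set $\Xs$ of minimisers.
\end{itemize}
The optimal value is $\Fs$. When $F$ is $\mu$-strongly convex, we put $\kappa=L/\mu$. The Lasso and regularised or constrained logistic regression are typical instances.

\subsection{Stochastic gradient methods}

All methods in this paper start from $x_0\in\dom g$ and iterate
\begin{equation}\label{eq:alg}
x_{k+1}=\prox_{\eta g}(x_k-\eta\tn_k)
\end{equation}
with a constant step size $\eta>0$. The estimate $\tn_k$ of $\nabla f(x_k)$ is built from independent indices $j_k$, uniform on $\{1,\dots,n\}$, in one of the following ways.

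\begin{itemize}
\item \textbf{SAG, SAGA and B-SAGA.} Given a table $y_k^1,\dots,y_k^n$ with mean $\bar y_k$ and a parameter $\theta>0$,
\[
\tn_k=\tfrac1\theta\big(\nabla f_{j_k}(x_k)-y_k^{j_k}\big)+\bar y_k,\qquad
y_{k+1}^{j_k}=\nabla f_{j_k}(x_k),\qquad y_{k+1}^i=y_k^i\quad(i\ne j_k).
\]
This is the B-SAGA estimator of \cite{DLS}, called SVAG in \cite{MG}. The choice $\theta=1$ gives the unbiased SAGA \cite{SAGA}, and $\theta=n$ gives SAG \cite{LSB,SLB}.

\item \textbf{SARAH} \cite{SARAH}. Given an epoch length $m$, set $\tn_k=\nabla f(x_k)$ if $m$ divides $k$, and otherwise
\[
\tn_k=\tn_{k-1}+\nabla f_{j_k}(x_k)-\nabla f_{j_k}(x_{k-1}).
\]
\emph{Loopless SARAH}, or PAGE \cite{L2S,PAGE}, instead computes the full gradient with probability $\rho\in(0,1)$ at each step.

\item \textbf{SARGE} \cite{DLS}. Given a table $\psi_k^1,\dots,\psi_k^n$ with mean $\bar\psi_k$, for $k\ge1$,
\[
\psi_{k+1}^{j_k}=\nabla f_{j_k}(x_k)-(1-\tfrac1n)\nabla f_{j_k}(x_{k-1}),\qquad
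\tn_k=(1-\tfrac1n)\tn_{k-1}+\psi_{k+1}^{j_k}-\psi_k^{j_k}+\bar\psi_k .
\]
The other entries are unchanged, and $\tn_0$ and $\psi_1^i$ are arbitrary.
\end{itemize}

Proximal SAGA has complexity $\cO((n+\kappa)\log(1/\epsilon))$ with step size $1/(3L)$ \cite{SAGA}. For the biased estimators, the theory has three gaps.

\begin{itemize}
\item \textbf{Small steps when $g\not\equiv0$.} The lack of a proximal theory for SAG was noted in \cite{SAGA}. Driggs, Liang and Sch\"onlieb \cite{DLS} supplied one for two general classes, the \emph{memory-biased} and the \emph{recursively biased} estimators. Their step sizes shrink with $n$; see Table~\ref{tab}. We know of no better bounds for these methods on \eqref{eq:problem}.

\item \textbf{Large steps only when $g\equiv0$.} Schmidt, Le Roux and Bach \cite{SLB} proved, with computer assistance, that SAG with $\eta=1/(16L)$ has the linear rate $1-1/\max\{8n,16\kappa\}$, and an $\cO(1/T)$ rate for the average iterate in the convex case. The short proof of Zhu, Heath and Mitra \cite{ZHM} gives high-probability bounds but needs $\eta=\cO(1/(nL))$. Complexity $\cO((n+\kappa)\log(1/\epsilon))$ is due to Nguyen et al.\ \cite{SARAH} for SARAH, and to Condat and Richt\'arik \cite{CR} for PAGE, with any $\eta<1/L$.

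\item \textbf{No sharp step size.} For $g\equiv0$, Morin and Giselsson \cite{MG} proved almost sure convergence of B-SAGA under a condition that reads $\eta<1/(2L)$ for both SAG and SAGA. This does not reach the step size $1/L$ with which SAG is commonly run.
\end{itemize}

\subsection{Contributions}

\begin{enumerate}
\item For every $0<\theta\le n$ and every $g$, we prove that B-SAGA converges whenever $\eta L<h_\theta$, where
\begin{equation}\label{eq:htheta}
h_\theta=\frac{2}{1+a+\sqrt{a^2+1-1/n}}\;>\;1+\theta-\sqrt{1+\theta^2},\qquad a=\frac1\theta-\frac1n .
\end{equation}
Here $h_n>1$ (SAG) and $h_1>2-\sqrt2>1/2$ (SAGA). The rate is $\cO(1/T)$ in general and linear under quadratic growth (Theorem~\ref{thm:mem}).

\item We prove that SARAH, loopless SARAH and SARGE have complexity $\cO((n+\kappa)\log(1/\epsilon))$ on strongly convex composite problems (Theorems~\ref{thm:rec} and~\ref{thm:sarah}).

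\item We give an example on which B-SAGA fails to converge in expectation just above the threshold \eqref{eq:htheta} (Theorem~\ref{thm:lower}). In particular, $1/L$ is the largest step size with which SAG converges in expectation for all $n$.
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{Bounds of \cite{DLS}}&\multicolumn{2}{c|}{This paper}\\
\cline{2-5}
&$\eta L$&Complexity&$\eta L$&Complexity\\
\hline
SAG&$\cO(1/n)$&$n\kappa$&any constant $<1$&$n+\kappa$\\
B-SAGA, $1<\theta\le n$&$\cO(1/n)$&$n\kappa$&any constant $<2-\sqrt2$&$n+\kappa$\\
SARAH, $m=n$&$\cO(1/\sqrt n)$&$n+\sqrt n\kappa$&any constant $<1/3$&$n+\kappa$\\
SARGE&$\cO(1/\sqrt n)$&$n+\sqrt n\kappa$&$1/22$&$n+\kappa$\\
\hline
\end{tabular}
\caption{Step sizes and gradient complexities for strongly convex composite problems. Constants and the factor $\log(1/\epsilon)$ are omitted from the complexities.}
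\label{tab}
\end{table}

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inertia} explains the approach and states the key inequalities. Section~\ref{sec:rates} contains the convergence rates, and Section~\ref{sec:limits} shows how far the step sizes can be pushed. The proofs are in the appendix.

\section{Preliminaries and notations}\label{sec:prelim}

We write $h=\eta L$, $\dist(x)=\dist(x,\Xs)$, and $D_f(z,x)=f(z)-f(x)-\ip{\nabla f(x)}{z-x}$. The convex conjugate of $\varphi$ is $\varphi^*$. The operator $\Ek$ is the expectation given everything that precedes the computation of $\tn_k$; in particular $x_k$ is given. By the definition of the proximal map,
\begin{equation}\label{eq:w}
w_{k+1}:=\tfrac1\eta(x_k-x_{k+1})-\tn_k\in\partial g(x_{k+1}).
\end{equation}
We say that $F$ has \emph{quadratic growth} with constant $\mu>0$ if $F(x)-\Fs\ge\frac\mu2\dist(x)^2$ for all $x$. If $F$ is $\mu$-strongly convex, then this holds, and also $2\mu(F(x)-\Fs)\le\|\zeta\|^2$ for all $\zeta\in\partial F(x)$.

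\begin{lemma}\label{lem:smooth}
Let $\varphi$ be convex with an $L$-Lipschitz gradient, let $x,z\in\R^p$, and let $\tau\in[0,1]$.
\begin{enumerate}
\item[(a)] If $\ell\le\varphi$ is affine with slope $y$, then $\varphi(x)-\ell(x)\ge\frac1{2L}\|\nabla\varphi(x)-y\|^2$.
\item[(b)] $\ip{\nabla\varphi(x)-\nabla\varphi(z)}{x-z}\ge\frac1L\|\nabla\varphi(x)-\nabla\varphi(z)\|^2$.
\item[(c)] $\varphi((1-\tau)z+\tau x)\le(1-\tau)\varphi(z)+\tau\varphi(x)-\frac{\tau(1-\tau)}{2L}\|\nabla\varphi(x)-\nabla\varphi(z)\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a gradient step of length $1/L$ on the non-negative function $\varphi-\ell$. Parts (b) and (c) are in \cite[Thm.~2.1.5]{Nesterov}.
\end{proof}

\section{Bias as inertia}\label{sec:inertia}

The analysis in \cite{DLS} treats the error $\tn_k-\nabla f(x_k)$ as a perturbation of gradient descent, which the step size must keep small. We treat the bias as part of the dynamics. For SAG with $g\equiv0$,
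\[
\Ek[x_{k+1}-x_k]=(1-\tfrac1n)(x_k-x_{k-1})-\tfrac\eta n\nabla f(x_k),
\]
which is Polyak's heavy-ball iteration \cite{Polyak}. (SAG is compared with momentum methods in \cite{SLB}.) This suggests putting a kinetic energy into the Lyapunov function. A proximal step suits such a function, because monotonicity of $\partial g$ acts as friction.

\subsection{Memory-biased estimators}

Fix $0<\theta\le n$ and set
\[
\tau=\tfrac\theta n,\qquad a=\tfrac1\theta-\tfrac1n,\qquad b=1-\tfrac1n,\qquad\lambda=\sqrt{a^2+b},
\]
so that $h_\theta=2/(1+a+\lambda)$. The iterates of B-SAGA are too noisy to have a useful velocity when $\theta\ll n$. We therefore follow a moving average $u_k$ and its velocity $-\eta s_k$:
\begin{equation}\label{eq:u}
u_{-1}=x_0,\qquad u_k=(1-\tau)u_{k-1}+\tau x_k,\qquad s_k=\tfrac1\eta(u_{k-1}-u_k)\qquad(k\ge0).
\end{equation}
For SAG, $u_k=x_k$.

\begin{definition}
The initial table is \emph{dual feasible} if $f_i^*(y_0^i)<\infty$ for all $i$ and $g^*(-\bar y_0)<\infty$.
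\end{definition}

For example, the zero table is dual feasible if all $f_i$ and $g$ are bounded below. We assume dual feasibility in this subsection and remove the assumption in Appendix~\ref{app:table}.

As in MISO \cite{MISO} and SDCA \cite{SDCA}, we regard a stored gradient as the slope of an affine minorant $\ell_k^i\le f_i$. Initially $\ell_0^i=\ip{y_0^i}{\cdot}-f_i^*(y_0^i)$, and step $k$ replaces $\ell_k^{j_k}$ by the tangent of $f_{j_k}$ at $x_k$. The mean $\ell_k^f=\frac1n\sum_i\ell_k^i$ has slope $\bar y_k$. We give $g$ a minorant too, for the analysis only:
\[
\ell_0^g=\ip{-\bar y_0}{\cdot}-g^*(-\bar y_0),\qquad
\ell_{k+1}^g=(1-\tau)\ell_k^g+\tau\big(g(x_{k+1})+\ip{w_{k+1}}{\cdot-x_{k+1}}\big).
\]
Let $\bar w_k$ be the slope of $\ell_k^g$, and let $\ell_k=\ell_k^f+\ell_k^g\le F$.

Since $\bar y_{k+1}=(1-\tau)\bar y_k+\tau\tn_k$, the sequence $\bar y_k+\bar w_k$ satisfies the recursion $z_{k+1}=(1-\tau)z_k+\tau(\tn_k+w_{k+1})$. By \eqref{eq:w} and \eqref{eq:u}, so does $s_k$. Both start at zero, and hence
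\begin{equation}\label{eq:slope}
s_k=\bar y_k+\bar w_k=\nabla\ell_k .
\end{equation}
Thus $u_k$ moves along the slopes of global lower models of $F$. We measure the errors of these models by
\[
A_k=(f-\ell_k^f)(u_k),\qquad H_k=(f-\ell_k^f)(u_{k-1}),\qquad\Gamma_k=(g-\ell_k^g)(u_k),
\]
which are all non-negative, and we define
\[
W_k=H_k+\lambda n\Big(\frac\eta2\|s_k\|^2+\tau(1+\tau)\Gamma_k\Big),\qquad
P_k=\ell_k(u_k)+\eta\|s_k\|^2-\Fs .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
If $\sigma:=h_\theta-h>0$, then
\[
\Ek W_{k+1}\le W_k-\frac{\sigma}{3n}(A_k+H_k)-\lambda\theta\tau\,\Gamma_k .
\]
\end{lemma}

So the model errors are summable. The next lemma converts this into progress on $F$.

\begin{lemma}\label{lem:model}
If $h<h_\theta$, then for every $\xs\in\Xs$,
\begin{align}
\Ek P_{k+1}&\le P_k-\eta\|s_k\|^2+\tfrac1nA_k+\tau\Gamma_k,\label{eq:P}\\
\tfrac1{2\eta}\|u_k-\xs\|^2&\le\tfrac1{2\eta}\|u_{k-1}-\xs\|^2-P_k+\tfrac\eta2\|s_k\|^2,\label{eq:dist}\\
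F(u_k)-\Fs+\eta\|s_k\|^2&\le P_k+2W_k.\label{eq:pos}
\end{align}
\end{lemma}

Comparing an iterate with an exponentially weighted past is in the spirit of the weighted off-by-one constraints of Lessard, Recht and Packard \cite{LRP}. Hu, Seiler and Rantzer \cite{HSR} argued that SAG requires constraints of this kind, but did not solve the resulting matrix inequalities.

\subsection{Recursively biased estimators}

Here the iterates themselves have a useful velocity. Put
\[
d_k=\tfrac1\eta(x_k-x_{k+1}),\qquad e_k=\tn_k-\nabla f(x_k),\qquad
\Delta_k^i=\nabla f_i(x_k)-\nabla f_i(x_{k-1}),
\]
and let $\bar\Delta_k=\frac1n\sum_i\Delta_k^i$ and $Q_k=\frac1n\sum_i\|\Delta_k^i\|^2$. The next definition takes the place of the bounded mean-squared error (BMSE) property of \cite{DLS}.

\begin{definition}[Bounded increments]\label{def:bi}
Let $\rho,c\in(0,1]$ and $M\ge1$. An estimator has the property BI$(\rho,M,c)$ if there are numbers $U_k\ge0$ such that, for all $k\ge1$, we have $\Ek e_k=(1-\rho)e_{k-1}$ and
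\begin{equation}\label{eq:bi}
\E\|\tn_k-\tn_{k-1}\|^2+U_k\le(1-c\rho)U_{k-1}-c\rho\,\E\|e_{k-1}\|^2+M\,\E Q_k .
\end{equation}
\end{definition}

The Lyapunov function will contain the kinetic energy $\frac{\eta}{2\rho}\|d_k\|^2$. For $g\equiv0$, the observation that cocoercivity decreases $\E\|\tn_k\|^2$ comes from \cite{SARAH}, and the same term appears in the Lyapunov function of \cite{CR}.

\section{Convergence rates}\label{sec:rates}

\subsection{SAG, SAGA and B-SAGA}

\begin{theorem}\label{thm:mem}
Run \eqref{eq:alg} with the B-SAGA estimator, where $0<\theta\le n$, $\eta L<h_\theta$, and the initial table is arbitrary. Set
\[
\sigma=h_\theta-\eta L,\qquad\omega=\max\{1,2/\theta\},\qquad N=3\omega n/\sigma .
\]
Then $x_k$ converges almost surely to a minimiser of $F$, and there is a constant $C_0$ such that the following hold for all $T\ge0$.
\begin{itemize}
\item The point $u_T$ of \eqref{eq:u} satisfies
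\[
\E[F(u_T)-\Fs]\le\frac{C_0}{T+N}.
\]
\item If $F$ has quadratic growth with constant $\mu$, and $\gamma=\big(N+1+\frac1{\eta\mu}\big)^{-1}$, then
\[
\E[\dist(x_T)^2]\le4\eta C_0(1-\gamma)^T,\qquad\E[F(u_T)-\Fs]\le\frac{C_0}{N}(1-\gamma)^T .
\]
\end{itemize}
If the initial table is dual feasible, one can take
\[
C_0=\frac{\dist(x_0)^2}{2\eta}+\frac{3N}{\sigma}\big(A_0+2(1+\theta)\Gamma_0\big).
\]
\end{theorem}

For the zero table, $A_0=f(x_0)-\frac1n\sum_i\inf f_i$ and $\Gamma_0=g(x_0)-\inf g$.

\begin{corollary}\label{cor:sag}
Proximal SAG converges for every $\eta\le1/L$, and its last iterate satisfies $\E[F(x_T)-\Fs]=\cO(1/T)$. Under quadratic growth, with $\kappa=L/\mu$:
\begin{itemize}
\item SAG with $\eta=\frac1{2L}$ has $1/\gamma\le6n+2\kappa+1$;
\item SAG with $\eta=\frac1L$ has $1/\gamma\le12n^2+\kappa+1$;
\item B-SAGA with any $\theta\in[1,n]$ and $\eta=\frac1{3L}$ has $1/\gamma\le24n+3\kappa+1$.
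\end{itemize}
\end{corollary}

\begin{proof}
For SAG, $\omega=1$ and $h_n-1=1/(n(1+\sqrt b)^2)\ge1/(4n)$. For $\theta\ge1$, we have $\omega\le2$, and \eqref{eq:htheta} gives $h_\theta>2-\sqrt2>\frac13+\frac14$.
\end{proof}

\begin{remark}
Since $6n+2\kappa+1<\max\{8n,16\kappa\}$, the linear rate for SAG is faster than that of \cite{SLB} even when $g\equiv0$. No step size above depends on $\mu$. In the merely convex case, $C_0$ still contains a term of order $n$, as it does in \cite{SLB}. The gains over \cite{DLS} in that case are the step size and, for SAG, the guarantee for the last iterate.
\end{remark}

\subsection{SARAH and SARGE}

In this subsection $F$ is $\mu$-strongly convex.

\begin{theorem}\label{thm:rec}
Suppose that the estimator has the property BI$(\rho,M,c)$ and that $\eta L\le(2-\rho)/M$. Then
\[
\E[F(x_T)-\Fs]\le\Big(1+c\min\Big\{\frac{\eta\mu}2,\rho\Big\}\Big)^{-T}\Big(F(x_0)-\Fs+\frac{\eta}{2\rho}\big(\E\|d_0\|^2+U_0\big)\Big).
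\]
\end{theorem}

\begin{lemma}\label{lem:bi}\leavevmode
\begin{enumerate}
\item[(a)] SARGE has the property BI$(\frac1n,32,\frac18)$.
\item[(b)] Loopless SARAH has the property BI$(\rho,\frac{2-\rho}{1-2c},c)$ for every $c\in(0,\frac12)$.
\item[(c)] Suppose that $\Ek e_k=(1-\rho)e_{k-1}$, and that there are numbers $\mathcal M_k\ge\E\|e_k\|^2$ with $\mathcal M_k\le(1-\rho_M)\mathcal M_{k-1}+M_1\E Q_k$, where $0<\rho_M\le\rho$. Then BI$(\rho,2+8\rho\Theta,\frac{\rho_M}{2\rho})$ holds with $\Theta=M_1/\rho_M$.
\end{enumerate}
\end{lemma}

Part (c) is a one-step form of the BMSE property. For such estimators the step size $\eta L\asymp1/(1+\sqrt\Theta)$ of \cite{DLS} can be replaced by $1/(1+\rho\Theta)$, which is of order one when $\rho\asymp1/n$ and $\Theta\asymp n$. SARAH with deterministic epochs needs a separate statement.

\begin{theorem}\label{thm:sarah}
For SARAH with any epoch length $m$ and $h=\eta L<1/3$,
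\[
\E[F(x_{mS})-\Fs]\le\max\Big\{(1+\eta\mu)^{-m},\frac{2h}{1-h}\Big\}^S\Big(F(x_0)-\Fs+\frac{\|d_0\|^2}{4\mu}\Big).
\]
\end{theorem}

\begin{corollary}
Each of the following reaches $\E[F(x_T)-\Fs]\le\epsilon$ with $\cO((n+\kappa)\log(1/\epsilon))$ gradient evaluations in expectation:
\begin{itemize}
\item SARGE with $\eta L=1/22$;
\item SARAH with $m=n$ and any constant $\eta L<1/3$;
\item loopless SARAH with $\rho=1/n$ and any constant $\eta L<1$.
\end{itemize}
\end{corollary}

\begin{proof}
Each method uses at most three gradients per iteration on average. Apply Theorems~\ref{thm:rec} and~\ref{thm:sarah}, taking $c=(1-\eta L)/2$ in Lemma~\ref{lem:bi}(b).
\end{proof}

\begin{remark}
If $F$ is only convex and $\dist(x_0)\le R$, the standard device of adding $\frac{\epsilon}{2R^2}\|x-x_0\|^2$ to $g$ gives complexity $\cO((n+LR^2/\epsilon)\log(1/\epsilon))$. Our results use convexity of each $f_i$, whereas the argument of \cite{DLS} for recursively biased estimators needs only convexity of $f$.
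\end{remark}

\section{Limits on the step size}\label{sec:limits}

A single non-zero component suffices to show that \eqref{eq:htheta} is nearly optimal. Let
\[
\bar h_\theta=\frac{2}{\nu+\sqrt{\nu^2+4a^2+2a/n}},\qquad\nu=1-\frac1{2n}.
\]

\begin{theorem}\label{thm:lower}
Let $p=1$, $g\equiv0$, $f_1(x)=\frac L2x^2$ and $f_2=\dots=f_n=0$. Run B-SAGA with $0<\theta\le n$ from $x_0\ne0$ and the zero table.
\begin{itemize}
\item If $\eta L\ge\bar h_\theta$, then $\E[F(x_k)-\Fs]$ does not tend to zero.
\item For SAG with $\eta L=1$, we have $\limsup_k(\E x_k^2)^{1/k}\ge1-n^{-2}$.
\end{itemize}
Moreover, $\bar h_\theta\le\frac2{\sqrt3}h_\theta$ for all $n\ge4$ and $0<\theta\le n$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For SAG, the critical value of $\eta L$ lies between
\[
\frac{2}{1+\sqrt{1-1/n}}\qquad\text{and}\qquad\frac{2n}{2n-1}.
\]
Hence a constant $\eta L$ gives convergence in expectation for all $n$ if and only if it is at most $1$. The example has $\kappa=n$, so the term $n^2$ in Corollary~\ref{cor:sag} is unavoidable at $\eta=1/L$.
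\item For SAGA, the two bounds tend to $2-\sqrt2\approx0.586$ and $(\sqrt5-1)/2\approx0.618$ as $n\to\infty$. The ratio $\bar h_\theta/h_\theta$ tends to $1$ as $\theta\to\infty$ and as $\theta\to0$.
\item Theorem~\ref{thm:mem} cannot hold for all memory-biased estimators of \cite{DLS}. Consider B-SVRG, $\tn_k=\frac1\theta(\nabla f_{j_k}(x_k)-\nabla f_{j_k}(\varphi))+\nabla f(\varphi)$, where the snapshot $\varphi$ is reset to the current iterate every $m$ steps. Let $g\equiv0$ and all $f_i=\frac L2x^2$. One epoch multiplies the iterate by $1-\theta+\theta(1-h/\theta)^m$. For $\theta>2$ and $h\le\theta$, this is below $-1$ as soon as $hm>\theta\log\frac\theta{\theta-2}$.
\end{itemize}
\end{remark}

\section{Conclusion}

For convex components, SAG, B-SAGA, SARAH and SARGE support a proximal step with step sizes of order $1/L$, and on strongly convex problems they match the complexity of proximal SAGA. For SAG, the largest step size that works for all $n$ is exactly $1/L$. We have not found the exact threshold for each pair $(n,\theta)$; we have only placed it in $[h_\theta,\bar h_\theta]$. We do not treat $\theta>n$ or non-convex objectives, and we have not optimised the constants $1/3$ and $1/22$.

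\appendix
\section*{Appendix}

Appendix~\ref{app:mem} treats B-SAGA, Appendix~\ref{app:rec} the recursive estimators, and Appendix~\ref{app:lower} the example of Section~\ref{sec:limits}.

\section{Proof of Theorem \ref{thm:mem}}\label{app:mem}

We use the elementary facts
\begin{equation}\label{eq:elem}
\tau a=\tfrac{1-\tau}n,\qquad\max\{a,\sqrt b\}\le\lambda\le1+a,\qquad\sqrt b\ge\tfrac23,\qquad\lambda\theta\ge\tfrac23,\qquad h_\theta\le\tfrac65 .
\end{equation}
The bound on $\lambda\theta$ follows from $\lambda^2\ge a^2+n^{-2}\ge\frac12(a+\frac1n)^2=\frac1{2\theta^2}$. The inequality in \eqref{eq:htheta} follows from $a<1/\theta$ and $b<1$. Until Appendix~\ref{app:table}, the initial table is dual feasible.

\subsection{The two lemmas}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Write $\Phi_k=f-\ell_k^f$ and
\[
B_k=\Phi_k(x_k),\qquad D_k=D_f(u_{k-1},x_k),\qquad
\delta^i=\nabla f_i(x_k)-y_k^i,\qquad t^i=\nabla f_i(x_k)-\nabla f_i(u_{k-1}),
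\]
and put $S_k=\frac1n\sum_i\|\delta^i\|^2$ and $T_k=\frac1n\sum_i\|t^i\|^2$.

\emph{Step 1: the proximal step.}
Let $\tilde\ell=g(x_{k+1})+\ip{w_{k+1}}{\cdot-x_{k+1}}$ and
\[
\pi=(g-\ell_k^g)(x_{k+1})+(g-\tilde\ell)(u_k)\ge0 .
\]
Evaluating the affine function $\tilde\ell-\ell_k^g$ at $x_{k+1}$ and $u_k$ gives $\ip{w_{k+1}-\bar w_k}{x_{k+1}-u_k}=\pi-\Gamma_k$. Since $\bar w_{k+1}-\bar w_k=\tau(w_{k+1}-\bar w_k)$ and $\eta s_{k+1}=\tau(u_k-x_{k+1})$,
\[
\eta\ip{\bar w_{k+1}-\bar w_k}{s_{k+1}}=\tau^2(\Gamma_k-\pi).
\]
The function $g-\ell_{k+1}^g=(1-\tau)(g-\ell_k^g)+\tau(g-\tilde\ell)$ is convex, and $u_{k+1}=(1-\tau)u_k+\tau x_{k+1}$. Hence
\[
\Gamma_{k+1}\le(1-\tau)^2\Gamma_k+\tau(1-\tau)\pi .
\]
Multiply this by $\tau(1+\tau)$, use $1-\tau^2\le1$, and add the previous display:
\begin{equation}\label{eq:friction}
\eta\ip{\bar w_{k+1}-\bar w_k}{s_{k+1}}+\tau(1+\tau)\Gamma_{k+1}\le\tau\Gamma_k .
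\end{equation}

\emph{Step 2: the kinetic energy.}
Let $K_k=\frac\eta2\|s_k\|^2+\tau(1+\tau)\Gamma_k$ and $\tilde s=s_k+\frac1n\delta^{j_k}$. By \eqref{eq:slope}, $s_{k+1}-\tilde s=\bar w_{k+1}-\bar w_k$. Combining $\frac12\|s_{k+1}\|^2\le\frac12\|\tilde s\|^2+\ip{s_{k+1}-\tilde s}{s_{k+1}}$ with \eqref{eq:friction} gives
\[
K_{k+1}\le\tfrac\eta2\|\tilde s\|^2+\tau\Gamma_k .
\]
Now $\Ek\delta^{j_k}=\nabla\Phi_k(x_k)$, and
\[
\eta\ip{\nabla\Phi_k(x_k)}{s_k}=\tau\ip{\nabla\Phi_k(x_k)}{u_{k-1}-x_k}=\tau(H_k-B_k-D_k).
\]
Therefore
\begin{equation}\label{eq:K}
n\,\Ek K_{k+1}\le nK_k-\theta\tau\Gamma_k+\tau(H_k-B_k-D_k)+\frac{\eta}{2n}S_k .
\end{equation}

\emph{Step 3: the table.}
We have $\Ek\Phi_{k+1}=b\,\Phi_k+\frac1nD_f(\cdot,x_k)$, and this function differs from $f$ by an affine function. Apply Lemma~\ref{lem:smooth}(c) to each $f_i$ at $u_k=(1-\tau)u_{k-1}+\tau x_k$ to get
\[
\Ek H_{k+1}\le(1-\tau)\big(bH_k+\tfrac1nD_k\big)+\tau bB_k-\frac{\tau(1-\tau)}{2L}T_k .
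\]
Add $\lambda$ times \eqref{eq:K}, and use $\frac{1-\tau}n=\tau a$ and $1-(1-\tau)b=\tau(1+a)$. The result is
\begin{equation}\label{eq:W}
\Ek W_{k+1}\le W_k-\lambda\theta\tau\Gamma_k-\tau\mathcal N_k+\frac{\lambda\eta}{2n}S_k,
\end{equation}
where, with $c=1+a-\lambda$,
\[
\mathcal N_k=(\lambda-b)B_k+cH_k+(\lambda-a)D_k+\frac{1-\tau}{2L}T_k .
\]
All four coefficients are non-negative by \eqref{eq:elem}.

\emph{Step 4: $\mathcal N_k$ controls the noise.}
Lemma~\ref{lem:smooth}(a) gives
\[
2LB_k\ge S_k,\qquad 2LH_k\ge\tfrac1n\textstyle\sum_i\|\delta^i-t^i\|^2,\qquad 2LD_k\ge T_k .
\]
Since $\lambda-b=\frac1\theta-c$ and $(\lambda-a)+(1-\tau)=2-\tau-c$,
\[
2L\mathcal N_k\ge\frac1n\sum_{i=1}^n\Big(\frac1\theta\|\delta^i\|^2-2c\ip{\delta^i}{t^i}+(2-\tau)\|t^i\|^2\Big)\ge\Big(\frac1\theta-\frac{c^2}{2-\tau}\Big)S_k .
\]
The definition of $\lambda$ gives $c(1+a+\lambda)=2a+\frac1n=\frac{2-\tau}\theta$, that is, $c=\frac{(2-\tau)h_\theta}{2\theta}$. So the last coefficient equals $\frac1\theta(1-\frac12ch_\theta)=\lambda h_\theta/\theta$. Consequently
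\[
\frac{\lambda\eta}{2n}S_k\le\frac{h}{h_\theta}\,\tau\mathcal N_k .
\]

\emph{Step 5: $\mathcal N_k$ controls the model errors.}
We have $\tau c=\frac{(2-\tau)h_\theta}{2n}$ and
\[
\lambda-b\ge\sqrt b-b=\frac{\sqrt b}{n(1+\sqrt b)}\ge\frac2{5n}\ge\frac{h_\theta}{3n}.
\]
By convexity, $A_k\le\tau B_k+(1-\tau)H_k$. Hence
\[
\tau\mathcal N_k\ge\frac{h_\theta}{3n}\big(\tau B_k+(2-\tau)H_k\big)\ge\frac{h_\theta}{3n}(A_k+H_k).
\]
By Step 4, the last two terms of \eqref{eq:W} sum to at most $-\frac\sigma{h_\theta}\tau\mathcal N_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
By \eqref{eq:slope}, $P_{k+1}=\ell_{k+1}(u_k)-\Fs$. Tangents lie below $f$ and $g$, so
\[
\Ek\ell_{k+1}^f(u_k)\le\ell_k^f(u_k)+\tfrac1nA_k,\qquad\ell_{k+1}^g(u_k)\le\ell_k^g(u_k)+\tau\Gamma_k .
\]
This proves \eqref{eq:P}. Next,
\[
\tfrac1{2\eta}\|u_k-\xs\|^2=\tfrac1{2\eta}\|u_{k-1}-\xs\|^2+\ip{s_k}{\xs-u_k}-\tfrac\eta2\|s_k\|^2,
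\]
and $\ip{s_k}{\xs-u_k}=\ell_k(\xs)-\ell_k(u_k)\le-P_k+\eta\|s_k\|^2$. This proves \eqref{eq:dist}.

Finally, smoothness, Young's inequality and Lemma~\ref{lem:smooth}(a) give
\[
A_k\le H_k+\tfrac1{2L}\|\nabla\Phi_k(u_{k-1})\|^2+L\eta^2\|s_k\|^2\le2H_k+h\eta\|s_k\|^2 .
\]
Since $h\le\frac65\le\lambda n$ and $2\lambda\theta\ge1$, we get $A_k+\Gamma_k\le2W_k$. The left side of \eqref{eq:pos} equals $P_k+A_k+\Gamma_k$, which completes the proof.
\end{proof}

\subsection{Dual feasible tables}

Define
\[
E_k=P_k+\tfrac3\sigma W_k,\qquad J_k=\eta\|s_k\|^2+\tfrac1nH_k+\lambda\theta\tau\Gamma_k,\qquad V_k=\tfrac1{2\eta}\dist(u_{k-1})^2+NE_k .
\]
By \eqref{eq:elem}, $\frac3\sigma\ge\frac52$ and $\frac3\sigma\lambda\theta-1\ge\lambda\theta$. So Lemma~\ref{lem:energy}, \eqref{eq:P} and \eqref{eq:pos} give
\begin{gather}
\Ek E_{k+1}\le E_k-J_k,\label{eq:Edec}\\
E_k\ge F(u_k)-\Fs+\eta\|s_k\|^2+\tfrac12W_k\ge0.\label{eq:Elow}
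\end{gather}
The inequalities $1\le\omega$, $\lambda+\frac1n\le1+\frac1\theta\le2\omega$ and $1+\tau\le\omega\theta$ show, coefficient by coefficient, that $W_k+\frac\eta2\|s_k\|^2\le\omega nJ_k$. Thus \eqref{eq:dist} yields, for every $\xs\in\Xs$,
\begin{equation}\label{eq:fejer}
\tfrac1{2\eta}\|u_k-\xs\|^2\le\tfrac1{2\eta}\|u_{k-1}-\xs\|^2-E_k+NJ_k .
\end{equation}
Take for $\xs$ the projection of $u_{k-1}$ onto $\Xs$, and add $N$ times \eqref{eq:Edec}:
\begin{equation}\label{eq:Vdec}
\Ek V_{k+1}\le V_k-E_k .
\end{equation}
The minorant $\ell_0$ is constant, so $P_0\le0$. Also $W_0\le A_0+2(1+\theta)\Gamma_0$, because $\lambda\theta\le1+\theta$. Hence $V_0\le C_0$.

\paragraph{Convex case.}
By \eqref{eq:Edec}, $\E E_k$ is non-increasing. Summing \eqref{eq:Vdec} gives
\[
(N+T)\,\E E_T\le\E V_T+\sum_{k<T}\E E_k\le C_0,
\]
and \eqref{eq:Elow} gives the first rate.

\paragraph{Quadratic growth.}
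Young's inequality and \eqref{eq:Elow} give
\[
\frac{\dist(u_{k-1})^2}{2\eta}\le\frac{1+\eta\mu}{2\eta}\dist(u_k)^2+\Big(1+\frac1{\eta\mu}\Big)\frac\eta2\|s_k\|^2\le\Big(1+\frac1{\eta\mu}\Big)E_k .
\]
So $\gamma V_k\le E_k$, and \eqref{eq:Vdec} gives $\E V_T\le(1-\gamma)^TC_0$. The bound on function values follows from $NE_T\le V_T$.

For the iterates, note that $N\ge5n/\theta$ and $\lambda\ge2/(3\theta)$. Then \eqref{eq:Elow} gives $NE_k\ge\frac14N\lambda n\eta\|s_k\|^2\ge\frac\eta{2\tau^2}\|s_k\|^2$. Since $x_k=u_{k-1}-\eta s_k/\tau$,
\[
\dist(x_k)^2\le2\dist(u_{k-1})^2+\frac{2\eta^2}{\tau^2}\|s_k\|^2\le4\eta V_k .
\]

\paragraph{Almost sure convergence.}
By \eqref{eq:Edec} and \eqref{eq:Vdec}, $\sum_k(J_k+E_k)<\infty$ almost surely. On this event $F(u_k)\to\Fs$ and $s_k\to0$, and \eqref{eq:fejer} shows that $\|u_k-\xs\|$ converges for every $\xs\in\Xs$. So $(u_k)$ is bounded, and its cluster points lie in $\Xs$ because $F$ is closed. Taking for $\xs$ a cluster point shows that $u_k$ converges. The sequence $x_k=u_{k-1}-\eta s_k/\tau$ has the same limit.

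\subsection{Arbitrary tables}\label{app:table}

The table $\hat y_0^i=\nabla f_i(\xs)$, with $\xs\in\Xs$, is dual feasible. Update it with the indices $j_k$ and iterates $x_k$ of the actual run. Build the minorants, the vectors $\delta^i$ and all quantities derived from them using $\hat y_k$, and leave $x_k,u_k,s_k,w_k$ unchanged.

The difference $\xi_k^i=y_k^i-\hat y_k^i$ equals $\xi_0^i$ until $i$ is first sampled, and is zero afterwards. Let $\bar\xi_k$ be its mean over $i$. The sequences $s_k$ and $\bar y_k+\bar w_k$ still satisfy the same recursion, but now start at $0$ and $\bar\xi_0$. So \eqref{eq:slope} becomes
\[
\nabla\ell_k=s_k+r_k,\qquad r_k=(1-\tau)^k\bar\xi_0-\bar\xi_k .
\]
Both $1-\tau$ and $b$ are at most $\varrho^2:=1-\frac1{\omega n}$, and hence $\E\|r_k\|^2=\cO(\varrho^{2k})$.

Identity \eqref{eq:slope} was used three times: in Step 2, in \eqref{eq:P} and in \eqref{eq:dist}. The right sides of Lemma~\ref{lem:energy}, \eqref{eq:P} and \eqref{eq:dist} therefore gain the terms
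\[
\lambda n\eta\,\Ek\ip{r_k-r_{k+1}}{s_{k+1}},\qquad-\eta\,\Ek\ip{r_{k+1}}{s_{k+1}},\qquad\ip{r_k}{u_k-\xs},
\]
respectively. Inequality \eqref{eq:Elow} and the bounds $\gamma V_k\le E_k$ and $\dist(x_k)^2\le4\eta V_k$ are unaffected.

Let $v_k=(\E V_k)^{1/2}$. If $\xs$ is the projection of $u_{k-1}$, then both $\|s_k\|$ and $\|u_k-\xs\|$ are at most a constant times $\sqrt{V_k}$. By Cauchy--Schwarz, there is a constant $C$ such that
\begin{equation}\label{eq:pert}
\E E_{k+1}\le\E E_k-\E J_k+C\varrho^kv_{k+1},\qquad v_{k+1}^2\le v_k^2-\E E_k+C\varrho^k(v_k+v_{k+1}).
\end{equation}
The second inequality gives $v_{k+1}\le v_k+C\varrho^k$. So $v_k$ is bounded, and both error terms in \eqref{eq:pert} are $\cO(\varrho^k)$. It follows that $\sum_k\E[J_k+E_k]<\infty$, and that $\E E_T\le\E E_k+\cO(\varrho^k)$ for $k\le T$. Summing over $k<T$ gives $\E E_T=\cO(1/T)$.

Under quadratic growth, \eqref{eq:pert} and $\gamma V_k\le E_k$ give
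\[
v_{k+1}\le\sqrt{1-\gamma}\,v_k+C\varrho^k/\sqrt{1-\gamma}.
\]
Since $\gamma<1/N<1/(\omega n)$, we have $\varrho<\sqrt{1-\gamma}$, and so $\E V_T=\cO((1-\gamma)^T)$.

Finally, $\sum_k\|r_k\|<\infty$ almost surely. The new term in \eqref{eq:fejer} is at most $\frac12\|r_k\|(1+\|u_k-\xs\|^2)$, so $\|u_k-\xs\|$ is still bounded and convergent for every $\xs\in\Xs$. Almost sure convergence follows as before. \qed

\section{Proofs for the recursive estimators}\label{app:rec}

We abbreviate $\mathsf F_k=\E[F(x_k)-\Fs]$, $\mathsf d_k=\E\|d_k\|^2$, $\mathsf e_k=\E\|e_k\|^2$ and $\mathsf q_k=\E Q_k$.

\begin{lemma}\label{lem:basic}
Let $h\le2$ and $k\ge1$. Put $\zeta_k=\nabla f(x_k)+w_k=d_{k-1}+\bar\Delta_k-e_{k-1}\in\partial F(x_k)$. For any estimator,
\begin{align}
\|d_k\|&\le\|\tn_k+w_k\|=\|d_{k-1}+\tn_k-\tn_{k-1}\|,\label{eq:r1}\\
\ip{d_{k-1}}{\Delta_k^i}&\le-\tfrac1h\|\Delta_k^i\|^2,\label{eq:r2}\\
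F(x_k)&\le F(x_{k-1})-\eta\ip{\zeta_k}{d_{k-1}}-\tfrac1{2L}Q_k,\label{eq:r3}\\
2\mu(F(x_k)-\Fs)\le\|\zeta_k\|^2&\le2\|d_{k-1}\|^2+2\|e_{k-1}\|^2.\label{eq:r4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $w_k=d_{k-1}-\tn_{k-1}$ and $x_k=\prox_{\eta g}(x_k+\eta w_k)$. So \eqref{eq:r1} follows from non-expansiveness of the proximal map. Inequality \eqref{eq:r2} is Lemma~\ref{lem:smooth}(b). For \eqref{eq:r3}, apply Lemma~\ref{lem:smooth}(a) to the tangents of the $f_i$ at $x_k$, and use $w_k\in\partial g(x_k)$. Finally, \eqref{eq:r2} and $h\le2$ give $\|d_{k-1}+\bar\Delta_k\|\le\|d_{k-1}\|$, which implies \eqref{eq:r4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
The assumption on the bias gives
\[
\Ek[\tn_k-\tn_{k-1}]=\bar\Delta_k-\rho e_{k-1}=(1-\rho)\bar\Delta_k+\rho(\zeta_k-d_{k-1}).
\]
Square \eqref{eq:r1}, take expectations, and bound the inner products by \eqref{eq:r2} and \eqref{eq:r3}:
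\[
\tfrac{2\rho}\eta\mathsf F_k+\mathsf d_k\le\tfrac{2\rho}\eta\mathsf F_{k-1}+(1-2\rho)\mathsf d_{k-1}-\tfrac{2-\rho}h\mathsf q_k+\E\|\tn_k-\tn_{k-1}\|^2 .
\]
Add \eqref{eq:bi}, and use $hM\le2-\rho$ and $c\le1$:
\[
\tfrac{2\rho}\eta\mathsf F_k+\mathsf d_k+U_k\le\tfrac{2\rho}\eta\mathsf F_{k-1}+(1-c\rho)(\mathsf d_{k-1}+U_{k-1})-c\rho(\mathsf d_{k-1}+\mathsf e_{k-1}).
\]
By \eqref{eq:r4}, $\mathsf d_{k-1}+\mathsf e_{k-1}\ge\mu\mathsf F_k$. Let $\gamma=c\min\{\eta\mu/2,\rho\}$. Then $(1+\gamma)\mathsf F_k+\frac\eta{2\rho}(\mathsf d_k+U_k)$ decreases by at least the factor $1+\gamma$ at each step, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bi}]
(a) Let $\rho=1/n\le\frac12$, $z_k^i=\psi_{k+1}^i-\rho\nabla f_i(x_k)$ and $X^i=\Delta_k^i-z_{k-1}^i$, and let $\bar X$ be the mean of the $X^i$. The definition of SARGE reads
\[
e_k=(1-\rho)e_{k-1}+X^{j_k}-\bar X,\qquad z_k^i=(1-\rho)z_{k-1}^i+(\mathbf 1_{\{j_k=i\}}-\rho)X^i .
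\]
In particular $\Ek e_k=(1-\rho)e_{k-1}$. Put $\mathsf z_k=\frac1n\sum_i\E\|z_k^i\|^2$ and $\mathsf x=\frac1n\sum_i\E\|X^i\|^2$, so that $\mathsf x\le3\mathsf q_k+\frac32\mathsf z_{k-1}$. Splitting second moments into mean and variance,
\begin{align*}
\mathsf z_k&=(1-\rho)^2\mathsf z_{k-1}+\rho(1-\rho)\mathsf x\le(1-\tfrac\rho2)\mathsf z_{k-1}+3\rho\,\mathsf q_k,\\
\mathsf e_k&\le(1-\rho)^2\mathsf e_{k-1}+\mathsf x\le(1-\tfrac{3\rho}2)\mathsf e_{k-1}+\mathsf x,\\
\E\|\tn_k-\tn_{k-1}\|^2&\le\E\|\bar\Delta_k-\rho e_{k-1}\|^2+\mathsf x\le2\mathsf q_k+\rho\,\mathsf e_{k-1}+\mathsf x .
\end{align*}
With $U_k=\mathsf e_k+8n\mathsf z_k$, these give
\[
\E\|\tn_k-\tn_{k-1}\|^2+U_k-U_{k-1}\le32\mathsf q_k-\tfrac\rho2\mathsf e_{k-1}-\mathsf z_{k-1}\le32\mathsf q_k-\tfrac\rho8(U_{k-1}+\mathsf e_{k-1}).
\]

(b) The condition on the bias is immediate. With $\bar{\mathsf q}_k=\E\|\bar\Delta_k\|^2\le\mathsf q_k$, we have $\mathsf e_k=(1-\rho)(\mathsf e_{k-1}+\mathsf q_k-\bar{\mathsf q}_k)$ and
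\[
\E\|\tn_k-\tn_{k-1}\|^2=(1-\rho)\mathsf q_k+\rho\,\E\|\bar\Delta_k-e_{k-1}\|^2\le(1-\rho)\mathsf q_k+\bar{\mathsf q}_k+\tfrac\rho{1-\rho}\mathsf e_{k-1}.
\]
Let $U_k=\frac{\mathsf e_k}{(1-2c)(1-\rho)}\ge\mathsf e_k$. Then
\[
\E\|\tn_k-\tn_{k-1}\|^2+U_k\le(1-2c\rho)U_{k-1}+\big(1-\rho+\tfrac1{1-2c}\big)\mathsf q_k,
\]
which implies \eqref{eq:bi} with $M=\frac{2-\rho}{1-2c}$.

(c) Splitting into mean and variance,
\[
\E\|\tn_k-\tn_{k-1}\|^2=\E\|\bar\Delta_k-\rho e_{k-1}\|^2+\mathsf e_k-(1-\rho)^2\mathsf e_{k-1}\le2\mathsf q_k+\mathsf e_k-(1-3\rho)\mathsf e_{k-1}.
\]
With $U_k=\frac{8\rho}{\rho_M}\mathcal M_k-\mathsf e_k\ge0$, we obtain
\[
\E\|\tn_k-\tn_{k-1}\|^2+U_k\le U_{k-1}-\rho\,\mathsf e_{k-1}-4\rho\mathcal M_{k-1}+(2+8\rho\Theta)\mathsf q_k .
\]
It remains to note that $4\rho\mathcal M_{k-1}\ge\frac{\rho_M}2U_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sarah}]
Let $\beta=\frac h{2-h}$ and $G_s=\mathsf d_{ms}$. For $ms<k<m(s+1)$, inequalities \eqref{eq:r1} and \eqref{eq:r2} give $\mathsf d_k\le\mathsf d_{k-1}-\mathsf q_k/\beta$, while $\mathsf e_k\le\mathsf e_{k-1}+\mathsf q_k$. Since $\mathsf e_{ms}=0$, throughout the epoch $\mathsf d_k$ is non-increasing and $\mathsf e_k\le\beta G_s$.

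At $k=m(s+1)$, \eqref{eq:r1} reads $\|d_k\|\le\|\zeta_k\|$, so \eqref{eq:r4} gives $G_{s+1}\le2\mathsf d_{m(s+1)-1}+2\beta G_s$. Therefore
\[
\mathsf e_k\le\beta G_s,\qquad\mathsf d_k\ge\tfrac12G_{s+1}-\beta G_s\qquad(ms\le k<m(s+1)).
\]
Next, by polarisation and Young's inequality,
\begin{align*}
-2\ip{\zeta_{k+1}}{d_k}&=\|\bar\Delta_{k+1}-e_k\|^2-\|\zeta_{k+1}\|^2-\|d_k\|^2\\
&\le\tfrac1hQ_{k+1}+\tfrac1{1-h}\|e_k\|^2-\|\zeta_{k+1}\|^2-\|d_k\|^2 .
\end{align*}
Insert this into \eqref{eq:r3} and use \eqref{eq:r4}. For $k$ in epoch $s$,
\[
(1+\eta\mu)\mathsf F_{k+1}\le\mathsf F_k+\frac\eta2\Big(\frac{\mathsf e_k}{1-h}-\mathsf d_k\Big)\le\mathsf F_k+\frac\eta4\Big(\frac{2h}{1-h}G_s-G_{s+1}\Big).
\]
Iterating over the epoch, with $C=\frac\eta4\sum_{j=1}^m(1+\eta\mu)^{-j}\le\frac1{4\mu}$, gives
\[
\mathsf F_{m(s+1)}+CG_{s+1}\le(1+\eta\mu)^{-m}\mathsf F_{ms}+\frac{2h}{1-h}\,CG_s .
\]
The theorem follows by induction on $s$.
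\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Write $y_k^1=L\phi_k$, $z_k=x_k-\phi_k$, $t_k=z_k+\frac hn\phi_k$ and $\beta=ah$. One step of the method is
\[
(\phi_{k+1},t_{k+1})=
\begin{cases}
(\phi_k+z_k,\,-\beta z_k)&\text{with probability }1/n,\\
(\phi_k,\,z_k)&\text{otherwise.}
\end{cases}
\]
Consequently
\begin{align*}
n\big(\Ek t_{k+1}^2-t_k^2\big)&=(\beta^2-1)z_k^2-2hz_k\phi_k-\tfrac{h^2}n\phi_k^2,\\
n\big(\Ek[t_{k+1}\phi_{k+1}]-t_k\phi_k\big)&=-\beta z_k^2-(1+\beta)z_k\phi_k-h\phi_k^2,\\
n\big(\Ek\phi_{k+1}^2-\phi_k^2\big)&=z_k^2+2z_k\phi_k .
\end{align*}
Let $Z_k=t_k^2-\frac hnt_k\phi_k+h\big(1-\frac{1+\beta}{2n}\big)\phi_k^2$. The terms in $z_k\phi_k$ and $\phi_k^2$ cancel, leaving
\[
\Ek Z_{k+1}=Z_k+\frac{\chi(h)}nz_k^2,\qquad\chi(h)=\Big(a^2+\frac a{2n}\Big)h^2+\nu h-1 .
\]
The function $\chi$ is increasing for $h>0$ and vanishes at $\bar h_\theta$. Also $Z_0=x_0^2$.

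If $h\ge\bar h_\theta$, then $\E Z_k\ge x_0^2$ for all $k$. But $Z_k$ is a fixed quadratic form in $(x_k,\phi_k)$, and $\E\phi_{k+1}^2=b\,\E\phi_k^2+\frac1n\E x_k^2$. So $\E x_k^2\to0$ would force $\E Z_k\to0$. This proves the first claim.

For SAG with $h=1$, we have $\chi=-\frac1{2n}$ and $Z_k=z_k^2+\frac1nz_k\phi_k+\nu\phi_k^2\ge\frac12z_k^2$. Hence $\E Z_k\ge(1-n^{-2})^kx_0^2$. If $\E x_k^2=\cO(\varrho^k)$ for some $\varrho\in(b,1-n^{-2})$, then $\E\phi_k^2$ and $\E Z_k$ would also be $\cO(\varrho^k)$, a contradiction. This proves the second claim.

Finally, Cauchy--Schwarz and $b\le\nu^2$ give $a+\lambda\le\frac2{\sqrt3}\sqrt{4a^2+\nu^2}$, and $1\le\frac2{\sqrt3}\nu$ when $n\ge4$. Adding these inequalities gives $2/h_\theta\le\frac2{\sqrt3}\cdot2/\bar h_\theta$. \qed

\end{document}
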